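\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lem}[Th]{Lemma}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}_0}
\newcommand{\rn}{\R^N}
\newcommand{\hrn}{H^1(\rn)}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title[Normalized excited states to Schr\"odinger systems]{Normalized excited states to systems of Schr\"odinger equations with arbitrary masses and prescribed nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct excited states to the system
\[
\begin{cases}
-\Delta u_j+\lambda_ju_j=\partial_jF(u)\quad\text{in }\rn\\
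\int_{\rn}u_j^2\,dx=a_j^2
\end{cases}
\quad j\in\{1,\dots,M\},
\]
where $N\ge2$, $M\ge1$, and each mass is prescribed separately. For a class of even nonlinearities that are $L^2$-subcritical at the origin, there are infinitely many radial solutions for all masses and in all dimensions. Neither cooperativity nor a growth condition at infinity is required. For cooperative systems, under further assumptions, the number of nodes of each component can be prescribed as well. Compactness comes from a decay estimate for solutions of bounded Morse index, which uses no information about the Lagrange multipliers.
\end{abstract}

\maketitle

\section{Introduction and statement of the results}

This paper is about the radial solutions to
\begin{equation}\label{e-main}
\begin{cases}
-\Delta u_j+\lambda_ju_j=\partial_jF(u)\\
\int_{\rn}u_j^2\,dx=a_j^2\\
(\lambda_j,u_j)\in\R\times\hrn
\end{cases}
\quad j\in\{1,\dots,M\}.
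\end{equation}
Throughout, $N\ge2$, $M\ge1$, and $a\in\,]0,\infty[^M$ is given. When $F$ depends only on $|u_1|,\dots,|u_M|$, the functions $e^{\mathrm i\lambda_jt}u_j(x)$ form a standing wave of a Schr\"odinger system that conserves each of the $M$ masses. This is the situation for mixtures of condensates and for incoherently coupled optical beams.

Formally, \eqref{e-main} is the Euler--Lagrange system of
\[
J(u):=\int_{\rn}\frac12|\nabla u|^2-F(u)\,dx
\]
on $\cS:=\{u\in\hrn^M:|u_j|_2=a_j\text{ for all }j\}$. We also use the set $\cD$, defined by $|u_j|_2\le a_j$ for all $j$. If $F$ grows more slowly than the $L^2$-critical power $2_\#:=2+4/N$, one can try to minimize $J$, and much is known about the resulting ground states. We ask what lies above them. Are there infinitely many solutions with the same masses? Can they be indexed by the numbers of nodes of their components, like the eigenfunctions of $M$ linear operators?

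Put $\widetilde F(u):=\nabla F(u)\cdot u-2F(u)$. Our basic assumptions concern the behaviour of $F$ at the origin.
\begin{itemize}
\item[(F0)] $F\in\cC^1(\R^M)$, $F(0)=0$, and $\nabla F(u)=o(|u|)$ as $u\to0$.
\item[(F1)] There exists $\delta>0$ such that $s\mapsto F(\sqrt s\,u)$ is convex on $[0,1]$ whenever $|u|\le\delta$.
\item[(F2)] There exists $p\in\,]2,2_\#[$ such that $\liminf_{u\to0}\widetilde F(u)/|u|^p>0$.
\end{itemize}
Condition (F1) is the weak form of Nehari's monotonicity condition. Integrating along rays, (F0) and (F2) give $F(u)\ge c|u|^p$ near $0$.

Let $C_\#$ be the best constant in the Gagliardo--Nirenberg inequality $|v|_{2_\#}^{2_\#}\le C_\#|v|_2^{4/N}|\nabla v|_2^2$, and let $\eta_\infty:=\limsup_{|u|\to\infty}F(u)/|u|^{2_\#}$. We need one of two further conditions. The first makes $J$ coercive on $\cD$. The second is again local and does not involve $a$.
\begin{itemize}
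\item[(F3)] $|\nabla F(u)|\le C(|u|+|u|^{2_\#-1})$ on $\R^M$ and $2\eta_\infty C_\#|a|^{4/N}<1$.
\item[(F4)] $\limsup_{u\to0}\nabla F(u)\cdot u/F(u)<2_\#$.
\end{itemize}
The following hypotheses serve only to count nodes, and (P) is needed only if $N\ge5$.
\begin{itemize}
\item[(C1)] $F$ is even in each variable, and $u_j\partial_jF(u)\ge0$ for all $u$ and $j$.
\item[(C2)] Near $0$, $F$ is the sum of a function $F_0$ and finitely many (possibly no) terms $\beta|u_i|^\sigma|u_j|^{\sigma'}$ with $i\ne j$, $\beta>0$, $\sigma,\sigma'>1$. For all $j$, $|\partial_jF_0(u)|\le o(1)|u_j|$ as $u\to0$.
\item[(P)] There exists $c>0$ such that $u_j\partial_jF(u)\ge c|u_j|^{(2N-2)/(N-2)}$ near $0$ for all $j$.
\end{itemize}

The minimization approach goes back to T.~Cazenave \& P.-L.~Lions \cite{CL}. For several constraints it was developed in \cite{BJ,GJ,Ikoma,Shibata} and by J.~Schino \cite{Schino}, whose ground states for cooperative systems with generic $F$ are our starting point. For $M=1$, infinitely many solutions were found by L.~Jeanjean \& S.-S.~Lu \cite{JL} and by J.~Hirata \& K.~Tanaka \cite{HT}. In that case compactness rests on the Poho\v zaev identity
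\[
J(u)=\frac1N|\nabla u|_2^2-\frac12\sum_j\lambda_ja_j^2,
\]
which makes the multiplier positive at negative levels. For $M\ge2$ it yields only one positive multiplier, and the other components may lose mass at infinity. The remedies used for ground states are rearrangements, Liouville theorems for nonnegative supersolutions, and minimality. None of them is available at higher levels.

Accordingly, multiplicity results with separate masses concern other regimes. T.~Bartsch \& N.~Soave \cite{BS} treat a strongly competing cubic system in $\R^3$ that is invariant under the exchange of its two components. Multiple positive solutions for mixed exponents are obtained in \cite{GJ2,GHSZ}, and multi-peak solutions in \cite{GLS}. We know of no result giving infinitely many solutions to \eqref{e-main} for a coupled $L^2$-subcritical system with given masses.

For the Hartree equations of an atom, excited states with several constraints are classical, see J.~H.~Wolkowisky \cite{Wolk} and P.-L.~Lions \cite{Lions}. There the multipliers are controlled by the long-range field of the nucleus, which has no counterpart here.

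\begin{Th}\label{T-main1}
Let $F(-u)=F(u)$, and assume (F0)--(F2) and one of (F3), (F4). Then \eqref{e-main} has a sequence of bounded radial solutions $(\lambda^n,u^n)$ such that $J(u^n)<0$ and $J(u^n)\to0$.
\end{Th}

With (F4), this holds for every $a$ and every behaviour of $F$ away from the origin. For the standard model
\begin{equation}\label{e-model}
F(u)=\frac1p\sum_{i,j=1}^M\beta_{ij}|u_i|^{p/2}|u_j|^{p/2},\qquad\beta_{ij}=\beta_{ji},\quad\beta_{jj}>0,
\end{equation}
we can also allow repulsion of any strength, although $F$ may then change sign.

\begin{Prop}\label{P-model}
Let $F$ be as in \eqref{e-model} with $2<p<2_\#$. The conclusion of Theorem \ref{T-main1} holds for every $a$ and all couplings $\beta_{ij}\in\R$, $i\ne j$.
\end{Prop}

We say that a radial solution is \emph{of type} $k\in\N^M$ if each $u_j$, as a function of $r=|x|$, has exactly $k_j$ zeros, all simple.

\begin{Th}\label{T-main2}
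Assume (F0)--(F3), (C1), and (C2). If $N\ge5$, assume also (P). Then for every $k\in\N^M$ there exists a radial solution $(\lambda,u)$ to \eqref{e-main} of type $k$, with $\lambda\in\,]0,\infty[^M$ and $J(u)<0$.
\end{Th}

The alternative between $N\le4$ and (P) is the one that gives positive multipliers for ground states in \cite{Schino}. For attractive couplings the construction also reaches the pure $L^2$-critical power and goes beyond it.

\begin{Prop}\label{P-crit}
Let $N\in\{3,4\}$, and let $F$ be as in \eqref{e-model} with $2_\#\le p<4$ and all $\beta_{ij}>0$. Fix $a\in\,]0,\infty[^M$ and $k\in\N^M$. If $p>2_\#$, then \eqref{e-main} has a radial solution of type $k$. If $p=2_\#$, the same is true with $ta$ in place of $a$ for some $t>0$.
\end{Prop}

We first solve the problem on a large ball, keeping track of the energy, the Morse index, and the nodes. The main step is Lemma \ref{L-decay}: a bound on the index forces $|u(x)|^2\le C|x|^{-2(N+2)/p}$ uniformly in the radius of the ball, and this is integrable at infinity precisely when $p<2_\#$. Its proof tests the second variation with $\eta u'-\frac12\eta'u$, which modulates position and amplitude together.

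Several ingredients come from earlier work. Morse indices are used as a source of compactness in \cite{Lions,BL} and, for normalized solutions, in \cite{CJS}. The test function $\eta u'$ alone is familiar from \cite{CC}. Parabolic flows produce nodal solutions with fixed frequencies in \cite{CMT,LW}. Our use of centre-stable manifolds follows an idea from optimization \cite{PP}.

We turn to examples. Theorem \ref{T-main1} applies, for every $a$, to
\[
F(u)=\sum_{j=1}^M\mu_j|u_j|^{p_j}+\sum_{l=1}^LG_l(u),\qquad\mu_j>0,\quad2<p_j<2_\#,
\]
if each $G_l\in\cC^1(\R^M)$ is even and homogeneous of some degree $d_l>2$, and $G_l\ge0$ whenever $d_l\le\max_jp_j$. The degrees $d_l$ may be Sobolev-supercritical. It also applies to every even $F\in\cC^1(\R^M)$ that equals $-|u|^2/\ln|u|$ near $0$.

Theorem \ref{T-main2} applies to the first example, again for every $a$, if each $G_l$ has the form $\beta|u_i|^\sigma|u_j|^{\sigma'}$ in (C2) with $\sigma+\sigma'<2_\#$. For $N\ge5$ one needs $p_j\le(2N-2)/(N-2)$. Terms $(\sum_jc_ju_j^2)^{q/2}$ with $c_j\ge0$ and $2<q<2_\#$ may be added.

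\begin{Rem}
Theorem \ref{T-main1} fails for $N=1$: for $M=1$ and a pure power, the solution is unique up to sign and translation. It also fails if $p=2_\#$ is allowed in (F2), because for $F(u)=|u|^{2_\#}$ there are no solutions of small mass. On the other hand, (F1) and (F2) are stronger than the assumption $F(u)/|u|^{2_\#}\to\infty$ at $0$ that is used for ground states in \cite{Schino}. We do not know whether the latter suffices in Theorem \ref{T-main1} when $M\ge2$.
\end{Rem}

\subsection{Notations and structure of the paper}
We write $B_R$ for the ball of radius $R$ about $0$, $|\cdot|_q$ for the $L^q$ norm, and $e_1,\dots,e_M$ for the standard basis of $\R^M$. Radial functions are identified with functions of $r$, and elements of $H_0^1(B_R)$ are extended by zero. On $B_R$, the zero at $r=R$ is not counted in the type. We pass to subsequences without relabelling.

Section \ref{S-ball} treats the problem on a ball. Theorem \ref{T-main1} and Proposition \ref{P-model} are proved in Section \ref{S-even}, and Theorem \ref{T-main2} and Proposition \ref{P-crit} in Section \ref{S-nodes}. Appendix \ref{App} contains two auxiliary computations.

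\section{Excited states on a ball}\label{S-ball}

In this section $F$ is even and satisfies (F0) and (F3). We also assume that $F(te_j)\ge c|t|^p$ for all $j$ and small $|t|$, with some $p\in\,]2,2_\#[$. We have $F_+(u)\le\eta|u|^{2_\#}+C|u|^2$ for some $\eta>0$ with $2\eta C_\#|a|^{4/N}<1$. Hence
\begin{equation}\label{e-coer}
J(u)\ge\int_{\rn}\frac12|\nabla u|^2-F_+(u)\,dx\ge c|\nabla u|_2^2-C\quad\text{on }\cD.
\end{equation}
We recall from \cite{Strauss} that radial functions satisfy
\begin{equation}\label{e-Strauss}
|u(r)|\le Cr^{-(N-1)/2}\|u\|_{H^1}.
\end{equation}
Together with (F0) and (F3), this shows that $\int F(u)\,dx$ is weakly sequentially continuous on radial functions.

Fix $k\in\N^M$ and put $d:=k_1+\dots+k_M$. Define
\[
\Lambda u:=\Bigl(\int_{\rn}u_j\,r^{2l}e^{-r^2}dx\Bigr)_{1\le j\le M,\ 0\le l<k_j}\in\R^{k_1}\times\dots\times\R^{k_M}=\R^d
\]
and $m_k:=\inf\{J(u):u\in\cD\text{ radial},\ \Lambda u=0\}\le0$.

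\begin{Lem}\label{L-level}
$m_k\to0$ as $\min_jk_j\to\infty$.
\end{Lem}
\begin{proof}
Almost minimizers $v^k$ are bounded by \eqref{e-coer}. The functions $r^{2l}e^{-r^2}$ span a dense subspace of the radial $L^2$ functions, so $v^k\rightharpoonup0$. Therefore $\int F(v^k)\,dx\to0$ and $\liminf J(v^k)\ge0$.
\end{proof}

\begin{Lem}\label{L-simple}
Let $w\not\equiv0$ be of class $\cC^2$, either on a closed interval or radial on $\overline{B_R}$ or $\rn$. Suppose that $w$ changes sign finitely many times and that $-\Delta w+\lambda w=g$, where $gw\ge0$ and $g=0$ on $\{w=0\}$. Then $w$ and $w'$ have no common zero.
\end{Lem}
\begin{proof}
Split the range of the variable into finitely many intervals on which $w\ge0$ or $w\le0$. On each of them $(-\Delta+|\lambda|)|w|\ge0$. By the strong maximum principle and Hopf's lemma, either $w$ vanishes identically on that interval, or $w$ and $w'$ have no common zero in its closure. The first alternative would pass to the adjacent intervals and give $w\equiv0$.
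\end{proof}

Let $F_\eps$ be the real analytic approximations of $F$ given by Lemma \ref{L-approx}. Let $J_\eps$ be the corresponding energy on $B_R$. To a radial solution $(\lambda,u)$ of the equations with $F_\eps$ we attach the form
\[
Q_\eps(\psi):=\int_{B_R}|\nabla\psi|^2+\sum_j\lambda_j\psi_j^2-D^2F_\eps(u)[\psi,\psi]\,dx.
\]
The \emph{index} of $u$ is the maximal dimension of a space of radial $\psi\in\cC_c^\infty(B_R)^M$ on which $Q_\eps$ is negative definite.

\begin{Lem}\label{L-ball}
There exists $b_k<0$ such that, for every large $R$, the differential equations in \eqref{e-main} have a radial solution $(\lambda,u)$ on $B_R$ with $u\in H_0^1(B_R)^M\cap\cS$ and the following properties.
\begin{itemize}
\item[(i)] $m_k\le J(u)\le b_k$.
\item[(ii)] Along a sequence $\eps\to0$, $u$ is the limit in $\cC^1(\overline{B_R})$ of radial solutions $u^\eps$ of the equations with $F_\eps$ whose index is at most $d+M$.
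\item[(iii)] If (C1) holds, then $u$ is of type $k$.
\end{itemize}
\end{Lem}

The proof uses some known facts on sign changes. For $x\in\R^n\setminus\{0\}$, let $S^-(x)$ be the number of sign changes after deleting the zero entries. Let $S^+(x)$ be the largest number of sign changes obtained by giving signs to the zero entries. Then $S^-\le S^+$, $S^-$ is lower semicontinuous, and $S^+$ is upper semicontinuous.

If $\dot x=A(t)x$ and $x\neq0$, where $A$ is continuous and tridiagonal with positive entries next to the diagonal, then \cite{Schwarz}
\begin{equation}\label{e-zero}
S^+(x(t))\le S^-(x(s))\quad\text{for }t>s.
\end{equation}
Moreover, for a tridiagonal matrix with negative entries next to the diagonal, the eigenvector of the $(m+1)$-th smallest eigenvalue has exactly $m$ sign changes \cite{GK}.

\begin{proof}
\emph{Step 1: a family with negative energy.} Let $\Sigma_m$ be the unit sphere in the space of polynomials of degree at most $m$. If (C1) holds, let $\Sigma:=\prod_j\Sigma_{k_j}$, with elements $\pi=(\pi_1,\dots,\pi_M)$, and let $\{\pm1\}^M$ act componentwise. Otherwise let $\Sigma:=\Sigma_d$, put $\pi_j:=\pi$ for all $j$, and let $\{\pm1\}$ act. In both cases $\dim\Sigma=d$, and
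\begin{equation}\label{e-BU}
\text{every continuous equivariant map }\Sigma\to\R^d\text{ has a zero.}
\end{equation}
In the second case this is the Borsuk--Ulam theorem. In the first, such a map is a section of a bundle over $\prod_j\R\mathrm P^{k_j}$ whose top Stiefel--Whitney class is $\prod_jx_j^{k_j}\ne0$. Here $x_j$ is the class of the tautological line bundle of the $j$-th factor.

Choose nontrivial $0\le\zeta_j\in\cC_c^\infty(]0,1[)$ with disjoint supports. Let $\gamma(\pi)_j$ be the positive multiple of $(\zeta_j\pi_j)(r/L)$ with $L^2$ norm $a_j$. For large $L$,
\[
\max_\Sigma J\circ\gamma\le CL^{-2}-cL^{-N(p-2)/2}=:3b_k<0.
\]
Fix such an $L$, then $R\ge L$, and then $\eps$ so small that $\max_\Sigma J_\eps\circ\gamma\le2b_k$.

\emph{Step 2: discretization.} Let $h=R/n$ and $r_i=ih$. Consider the radial functions that are continuous, affine on each $[r_i,r_{i+1}]$, and zero at $R$. Their Dirichlet integral is $\sum_ic_i|u(r_{i+1})-u(r_i)|^2$ with $c_i>0$. We replace every other integral $\int_{B_R}f\,dx$ with $\sum_{i=0}^n\omega_if(r_i)$, where $\omega_i>0$ is the integral over $B_R$ of the $i$-th hat function.

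This defines $J_h$, $\Lambda_h$, and a product $\cS_h$ of $M$ spheres in $\R^n$. Let $\gamma_h\colon\Sigma\to\cS_h$ be the normalized interpolant of $\gamma$. For small $h$ it is smooth and equivariant, and $\max J_h\circ\gamma_h<b_k$.

Let $\varphi_t$ be the negative gradient flow of $J_h$ on $\cS_h$ for the scalar product with weights $\omega_i$. It is equivariant. Under (C1) we have $\partial_jF_\eps(u)=V_j(u)u_j$ with $V_j$ smooth, bounded, and Lipschitz. Thus each component of an orbit solves a linear system to which \eqref{e-zero} applies. Since $S^-(\gamma_h(\pi)_j)\le k_j$, in that case the $j$-th component of every point of $\varphi_1\gamma_h(\Sigma)$ satisfies $S^+\le k_j$.

\emph{Step 3: a discrete critical point.} The function $J_h$ is analytic, so every orbit converges to a critical point \cite{Loj}. Consider a critical point of $J_h|_{\cS_h}$ with Morse index $m>d$. By the centre-stable manifold theorem \cite[Theorem III.7]{Shub}, it has a neighbourhood $U$ such that the points whose forward orbit stays in $U$ lie in a $\cC^1$ submanifold of codimension $m$. Countably many of these neighbourhoods cover all such critical points. Hence the set $Z$ of points attracted by them is contained in a countable union of submanifolds of codimension greater than $d$.

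The group $SO(n)^M$ acts transitively on $\cS_h$ and commutes with the changes of sign. By Sard's theorem, $g\varphi_1\gamma_h(\Sigma)$ misses $Z$ for almost every $g$ in this group. Take such a $g$ close to the identity and call the resulting set $\Gamma$. Then $J_h\le b_k$ on $\Gamma$, and the bounds $S^+\le k_j$ persist under (C1).

By \eqref{e-BU}, for every integer $m\ge1$ there is $x^m\in\Gamma$ with $\Lambda_h\varphi_m(x^m)=0$. Let $x^m\to x\in\Gamma$ and $u^h:=\lim_{t\to\infty}\varphi_t(x)$. The Morse index of $u^h$ on $\cS_h$ is at most $d$. Since $J_h(\varphi_t(x^m))\ge J_h(\varphi_m(x^m))$ for $m\ge t$, we obtain
\begin{equation}\label{e-levels}
J_h(v^h)\le J_h(u^h)\le b_k\quad\text{for some }v^h\in\cS_h\text{ with }\Lambda_hv^h=0.
\end{equation}

Assume (C1). The $j$-th component of $\varphi_m(x^m)$ has $S^-\ge k_j$. Otherwise a polynomial in $r^2$ of degree less than $k_j$ would have the same sign as this component at all its nonzero entries, against $\Lambda_h\varphi_m(x^m)=0$. Now \eqref{e-zero} and semicontinuity give $S^+(\varphi_t(x)_j)\ge k_j$ for all $t$, and then $S^-(u_j^h)\le k_j\le S^+(u_j^h)$. At an equilibrium \eqref{e-zero} forces $S^-=S^+$. So $u_j^h$ has exactly $k_j$ sign changes.

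\emph{Step 4: $h\to0$.} As $F_\eps$ is bounded, $u^h$ and $v^h$ are bounded in $H_0^1(B_R)^M$. Testing the $j$-th equation with $u_j^h$ bounds the multipliers $\lambda_j^h$. On the cells adjacent to $r_i$, a piecewise affine function satisfies $|u(r_i)-u(r)|\le h|u'(r)|$. Therefore all quadrature errors tend to zero.

The weak limits $u^\eps,v^\eps$ thus belong to $\cS$, $\Lambda v^\eps=0$, and $u^\eps$ solves the equations with $F_\eps$. Testing the equations with $u^h$ and $u^\eps$ shows that $u^h\to u^\eps$ strongly. Then \eqref{e-levels} gives $J_\eps(v^\eps)\le J_\eps(u^\eps)\le b_k$.

The discrete version of $Q_\eps$ has at most $d+M$ negative directions, because the tangent space of $\cS_h$ has codimension $M$. It converges to $Q_\eps$ on interpolants of smooth functions. Hence the index of $u^\eps$ is at most $d+M$.

Under (C1), $-\lambda_j^h$ is the $(k_j+1)$-th eigenvalue of the discrete operator $-\Delta-V_j(u^h)$. The potentials are bounded and converge in $L^2$. By the min-max principle, the limit $-\lambda_j^\eps$ is the $(k_j+1)$-th radial Dirichlet eigenvalue of $-\Delta-V_j(u^\eps)$. By Sturm's theorem, $u^\eps$ is of type $k$.

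\emph{Step 5: $\eps\to0$.} Since $F_\eps\le F_++\eps$, \eqref{e-coer} bounds $u^\eps$ and $v^\eps$ in $H_0^1$. The multipliers are bounded as before. The growth of $\nabla F_\eps$ is uniformly Sobolev-subcritical, so $u^\eps$ is bounded in every $W^{2,q}(B_R)$. Passing to the limit we obtain a solution $u$ satisfying (i) and (ii).

Under (C1), $u_j\not\equiv0$ changes sign at most $k_j$ times. By Lemma \ref{L-simple}, $u_j$ and $u_j'$ have no common zero in $[0,R]$. The $\cC^1$ convergence therefore preserves the number of zeros.
\end{proof}

\section{Excited states for even nonlinearities}\label{S-even}

\begin{Lem}\label{L-decay}
Let $F$ be even and satisfy (F0)--(F3), or let it be as in Proposition \ref{P-model}. Fix $k\in\N^M$. There exist $C,\rho_0>0$, independent of $R$, such that the solution in Lemma \ref{L-ball} satisfies
\[
|u(r)|^2\le Cr^{-2(N+2)/p}\quad\text{for }2\rho_0\le r\le R.
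\]
\end{Lem}
\begin{proof}
Assume first (F0)--(F3). Shrink $\delta$ so that $\widetilde F(u)\ge c|u|^p$ for $|u|\le\delta$. By \eqref{e-coer} and \eqref{e-Strauss}, there is $\rho_0$ independent of $R$ such that $|u|\le\delta/2$ on $[\rho_0,R]$. Define
\[
H:=\frac12|u'|^2+F(u)-\frac12\sum_j\lambda_ju_j^2.
\]
Then $H'=-(N-1)|u'|^2/r$ and $H(R)\ge0$, whence
\begin{equation}\label{e-H}
H(r)\ge\int_r^R\frac{|u'(s)|^2}s\,ds\ge0.
\end{equation}
We eliminate the multipliers by means of $\frac12\Delta|u|^2=|u'|^2+\sum_j\lambda_ju_j^2-\nabla F(u)\cdot u$. This gives
\begin{equation}\label{e-id}
H+\frac12\widetilde F(u)=|u'|^2-\frac14\Delta|u|^2.
\end{equation}

Fix $\rho\in[\rho_0,R/2]$ and divide $]\rho,2\rho[$ into $d+M+1$ intervals of equal length. Functions with disjoint supports are $Q_\eps$-orthogonal. By Lemma \ref{L-ball} (ii), $Q_\eps\ge0$ on the radial functions supported in one of these intervals, which we may take independent of $\eps$. Denote its length by $32\ell_0$, and let $I_s$ be the concentric interval of length $2s$. In what follows $\ell\in\{\ell_0,4\ell_0\}$, and the constants do not depend on $\rho$, $R$, or $\eps$.

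Take $\eta\in\cC_c^\infty(I_{3\ell})$ with $\eta'=1$ on $I_{2\ell}$ and $|\eta^{(m)}|\le C\rho^{1-m}$ for $0\le m\le3$. Apply \eqref{e-Q2} to $u^\eps$ and integrate by parts the terms containing derivatives of $|u^\eps|^2$. With $P_\eps(u):=D^2F_\eps(u)[u,u]-\nabla F_\eps(u)\cdot u$ we get
\begin{equation}\label{e-stab}
\int\eta'^2\Bigl(|(u^\eps)'|^2+\frac14P_\eps(u^\eps)\Bigr)r^{N-1}dr\le\frac C{\rho^2}\int_{I_{3\ell}}|u^\eps|^2r^{N-1}dr.
\end{equation}
By (F1) and Lemma \ref{L-approx}, $P_\eps(u^\eps)\ge-o(1)$ uniformly on $I_{3\ell}$. Letting $\eps\to0$,
\begin{equation}\label{e-Cacc}
\int_{I_{2\ell}}|u'|^2dr\le\frac C{\rho^2}\int_{I_{4\ell}}|u|^2dr.
\end{equation}
Multiply \eqref{e-id} by a cut-off function supported in $I_{2\ell}$ and equal to $1$ on $I_\ell$, and integrate by parts. Since $H\ge0$ and $\widetilde F(u)\ge c|u|^p$, it follows that
\begin{equation}\label{e-key}
\int_{I_\ell}H+|u|^p\,dr\le\frac C{\rho^2}\int_{I_{4\ell}}|u|^2dr.
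\end{equation}

We use \eqref{e-key} twice. With $\ell=4\ell_0$, the mass constraint gives $\int_{I_{4\ell_0}}|u|^pdr\le C\rho^{-N-1}$. H\"older's inequality then yields
\[
\int_{I_{4\ell_0}}|u|^2dr\le C\rho^{1-2(N+2)/p}.
\]
With $\ell=\ell_0$ we now find $r_*\in I_{\ell_0}$ such that
\[
\rho^2H(r_*)+|u(r_*)|^2\le C\rho^{-2(N+2)/p}.
\]
Finally, by \eqref{e-H},
\[
|u(2\rho)-u(r_*)|^2\le\rho\int_{r_*}^{2\rho}|u'|^2dr\le2\rho^2H(r_*).
\]
This proves the estimate at $r=2\rho$.

Now let $F$ be as in Proposition \ref{P-model}, and take $\rho_0=1$. In the notation of Appendix \ref{App}, the distributions
\[
P=p(p-2)F,\qquad P_j=\Bigl(\frac p2-2\Bigr)u_j\partial_jF+\frac p2\beta_{jj}|u_j|^p
\]
are continuous functions, and
\[
\sum_jP_j+\frac{4-p}{2p-4}\,P=\frac p2\sum_j\beta_{jj}|u_j|^p.
\]
The coefficient of $P$ is positive because $p<2_\#\le4$. Use $Q_\eps\ge0$ in \eqref{e-Q1}, with a cut-off function supported in $I_{4\ell}$ and equal to $1$ on $I_{3\ell}$. Forming the same combination and letting $\eps\to0$ with the help of Lemma \ref{L-approx}, we obtain
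\[
\int_{I_{3\ell}}|u|^pdr\le\frac C{\rho^2}\int_{I_{4\ell}}|u|^2dr.
\]
Since $|P|+|\widetilde F|\le C|u|^p$, the inequality \eqref{e-stab} again implies \eqref{e-Cacc} and \eqref{e-key}. The rest of the proof is unchanged.
\end{proof}

\begin{Lem}\label{L-limit}
In the setting of Lemma \ref{L-decay}, let $(\lambda^n,u^n)$ be the solutions on $B_{R_n}$, with $R_n\to\infty$. A subsequence converges in $\R^M\times\hrn^M$, and locally in $\cC^1$, to a bounded radial solution $(\lambda,u)$ to \eqref{e-main} with $m_k\le J(u)\le b_k$.
\end{Lem}
\begin{proof}
By \eqref{e-coer}, $u^n$ is bounded in $H^1$. Hence $\lambda^n$ is bounded and, by elliptic regularity, $u^n$ is bounded in $L^\infty$ and converges locally in $\cC^1$ to a solution $u$ of the differential equations. Since $2(N+2)/p>N$, Lemma \ref{L-decay} gives $u^n\to u$ in $L^2$. So $u\in\cS$, and the integrals of $F(u^n)$ and $\nabla F(u^n)\cdot u^n$ converge. Testing the equations with $u^n$ and $u$ shows that $|\nabla u^n|_2\to|\nabla u|_2$.
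\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main1} and Proposition \ref{P-model}]
Under (F3), and in the case of Proposition \ref{P-model}, apply Lemma \ref{L-limit} with $k=(n,\dots,n)$. The resulting solutions $u^n$ have negative energy, which tends to $0$ by Lemma \ref{L-level}.

Assume (F4). There are $q\in\,]2,2_\#[$ and $\delta_1>0$ such that $F(u)\ge0$ and $\nabla F(u)\cdot u\le qF(u)$ for $|u|\le2\delta_1$. Replace $F$ with $\chi(|u|)F(u)$, where $\chi$ is smooth and nonincreasing, $\chi=1$ on $[0,\delta_1]$, and $\chi=0$ on $[2\delta_1,\infty[$. The new function satisfies (F0)--(F3), and $\widetilde F\le(q-2)F$ on all of $\R^M$. Let $u^n$ be the solutions just constructed for it.

On $\rn$ we have $H(r)=(N-1)\int_r^\infty|u'|^2s^{-1}ds$, so $\int H\,dx=(1-1/N)|\nabla u|_2^2$. Integrating \eqref{e-id} gives
\[
|\nabla u^n|_2^2=\frac N2\int_{\rn}\widetilde F(u^n)\,dx\le\frac{N(q-2)}2\int_{\rn}F(u^n)\,dx.
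\]
Since $N(q-2)<4$, we get $J(u^n)\le-c|\nabla u^n|_2^2$, and therefore $|\nabla u^n|_2\to0$. The multipliers are bounded, so $|\Delta u^n|\le C|u^n|$. Local elliptic estimates then give $|u^n|_\infty\le C|u^n|_{2_\#}\to0$. Hence $u^n$ solves the original problem for large $n$.
\end{proof}

\section{Excited states with prescribed nodes}\label{S-nodes}

It remains to show that no node escapes to infinity. A positive multiplier is not enough for this: when $\sigma'<2$ in (C2), the potential $\partial_jF(u)/u_j$ need not be small where $u$ is small. We call $t$ a \emph{crest} of a function $w$ if $w'(t)=0$ and $w(t)w''(t)\le0$.

\begin{Lem}\label{L-crest}
Let $I=\R$ or $I=\,]-\infty,\tau]$, and let $\lambda>0$. Let $W(t,x)=\sum_lb_l(t)x^{q_l-1}$ be a finite, possibly empty, sum with $0<q_l<1$ and $b_l\ge0$ continuous and strictly decreasing on $I$. Suppose that $w\not\equiv0$ changes sign finitely many times and solves
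\begin{equation}\label{e-lim}
w''=\bigl(\lambda-W(t,|w|)\bigr)w\quad\text{on }I.
\end{equation}
Then $w$ has no crest.
\end{Lem}
\begin{proof}
By Lemma \ref{L-simple}, the zeros of $w$ are simple and finitely many. Suppose that $t_0$ is a crest, say with $x_0:=w(t_0)>0$. Then $W(t_0,x_0)\ge\lambda$. In particular the sum is not empty, so $W$ is strictly decreasing in $t$ and decreasing in $x$.

We first show that $w$ vanishes somewhere to the left of $t_0$. For $t<t_0$ close to $t_0$,
\[
w''\le\bigl(\lambda-W(t_0,w)\bigr)w\le C(w-x_0)_+,
\]
so $w\le x_0$ there by Gronwall's lemma. As long as $t<t_0$ and $0<w\le x_0$, we have $w''<0$. Thus $w$ reaches zero as $t$ decreases.

Let $z$ be the leftmost zero. By what we just proved there is no crest in $]-\infty,z[$, so $ww'<0$ on this interval. Let $t_1$ be the first critical point to the right of $z$, and put $x_1:=|w(t_1)|$. Then $t_1$ is a crest, hence $W(t_1,x_1)\ge\lambda$. The function
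\[
E:=\frac12w'^2-\frac\lambda2w^2+\int_0^{|w|}W(z,x)x\,dx
\]
has derivative $\bigl(W(z,|w|)-W(t,|w|)\bigr)ww'$, which is positive on $]-\infty,t_1[\,\setminus\{z\}$. Consequently $E(t)<E(t_1)$ for $t<z$. This rules out $|w(t)|=x_1$, so $|w|<x_1$ on $]-\infty,z[$. For $t\le z-1$ we obtain
\[
|w|''(t)\le\bigl(\lambda-W(z-1,x_1)\bigr)|w(z-1)|<0.
\]
The bound does not depend on $t$, which is impossible for a positive function on a half-line.
\end{proof}

\begin{Lem}\label{L-nodes}
Assume (F0), (C1), (C2), and, if $N\ge5$, (P). Let $(\lambda^n,u^n)$ be radial Dirichlet solutions of type $k$ on $B_{R_n}$, with $R_n\to\infty$ and $u^n$ bounded in $H^1$. Suppose that $\lambda^n\to\lambda$, $u^n\to u$ locally in $\cC^1$, and $u_j\not\equiv0$ for all $j$. Then $\lambda\in\,]0,\infty[^M$ and $u$ is of type $k$.
\end{Lem}
\begin{proof}
Each $u_j$ changes sign at most $k_j$ times, and its zeros are simple by Lemma \ref{L-simple}.

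\emph{Step 1: the multipliers.} Suppose that $\lambda_j\le0$. For large $r$, the function $w:=|u_j|$ is positive and superharmonic, and it tends to zero. So $\Phi:=-r^{N-1}w'$ is eventually positive and nondecreasing. This is impossible if $N=2$. If $N\ge3$, it gives $w(r)\ge\Phi(r)r^{2-N}/(N-2)$, which contradicts $w\in L^2$ for $N\le4$. For $N\ge5$, (P) yields $\Phi'\ge c\,\Phi^{N/(N-2)}/r$, and $\Phi$ blows up at a finite radius. Hence $\lambda_j>0$.

It is now enough to show that the zeros of the functions $u_j^n$ in $[0,R_n[$ stay bounded. Suppose instead that some component has zeros $z_n<R_n$ with $z_n\to\infty$. That component has a crest in $[z_n,R_n]$. Among all crests of all components in this interval, choose one where the modulus of the component is largest. Call it $r_n$. We may assume that it belongs to a fixed component $j_0$.

Let $\tau:=\lim(R_n-r_n)\in[0,\infty]$ and $I:=\{t\in\R:t\le\tau\}$. If $\tau<\infty$, we extend $u^n$ by odd reflection at $R_n$, so that convergence on $I$ makes sense.

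\emph{Step 2: rescaling at $r_n$.} By \eqref{e-Strauss} and the equations, $u^n$ and $(u^n)'$ tend to zero at bounded distance from $r_n$. There, by (C2), the $j$-th equation reads
\begin{equation}\label{e-far}
(u_j^n)''=o(1)(u_j^n)'+\bigl(\lambda_j+o(1)\bigr)u_j^n-\sum c\,|u_i^n|^\sigma|u_j^n|^{q-1}u_j^n.
\end{equation}
The sum is finite, and in each term $i\ne j$, $c>0$, and $0<q<1<\sigma$. We claim that, after reordering the components, there are positive numbers $h_1^n\ge\dots\ge h_M^n$, tending to zero, such that
\[
w_j^n:=u_j^n(r_n+\cdot)/h_j^n\to w_j\not\equiv0\quad\text{locally in }\cC^2(I).
\]
Moreover, $w_j$ solves \eqref{e-lim} with $\lambda=\lambda_j$, and each coefficient $b_l$ is a positive multiple of some $|w_i|^\sigma$ with $h_j^n=o(h_i^n)$.

Suppose that this has been achieved for $j<m$. Let $h^n$ be the largest of the following numbers:
\begin{itemize}
\item $|u_j^n(r_n)|+|(u_j^n)'(r_n)|$, for $j\ge m$;
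\item $(h_i^n)^{\sigma/(1-q)}$, for the terms in \eqref{e-far} with $i<m\le j$.
\end{itemize}
Then $0<h^n\to0$. If $m>1$, then $h^n\le h_{m-1}^n$ for large $n$, because $\sigma/(1-q)>1$.

Put $y^n:=\bigl(u_j^n(r_n+\cdot)/h^n\bigr)_{j\ge m}$ and divide \eqref{e-far} by $h^n$. The terms with $i\ge m$ are $o(1)|y^n|$, since $\sigma+q>1$. Those with $i<m$ become
\[
c\,\kappa_n|w_i^n|^\sigma|y_j^n|^{q-1}y_j^n,\qquad\kappa_n:=(h_i^n)^\sigma/(h^n)^{1-q}\le1.
\]
By Gronwall's lemma and the equations, $y^n$ converges locally in $\cC^2$. Each component of the limit solves an equation of the claimed form, because $\lim\kappa_n>0$ implies $h^n=o(h_i^n)$.

At least one of these components is nontrivial. This is clear if $h^n$ is a number of the first kind. Otherwise $\kappa_n=1$ for a term with indices $i<m\le j$. If $y_j^n\to0$, then $\partial_jF(u^n)/u_j^n\to\infty$ uniformly on the translates by $r_n$ of a compact interval where $w_i\ne0$. By Sturm's comparison theorem, $u_j^n$ would have more than $k_j$ zeros. We give the index $m$ to a component with nontrivial limit and set $h_m^n:=h^n$. This proves the claim.

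\emph{Step 3: conclusion.} Each $w_j$ changes sign finitely many times, and it vanishes at $\tau$ if $\tau<\infty$. Moreover, $0$ is a crest of $w_{j_0}$. Let $\mathcal I:=\{i:h_{j_0}^n=o(h_i^n)\}$.

For $i\in\mathcal I$, the function $|w_i|$ is nonincreasing on $I\cap[0,\infty[$. Otherwise $u_i^n$, which vanishes at $R_n$, would have a crest beyond $r_n$ of modulus at least $ch_i^n$. This contradicts the choice of $r_n$.

We show by induction on $i\in\mathcal I$ that $|w_i|$ is strictly decreasing on $I$. The coefficients in the equation of $w_i$ involve only smaller indices in $\mathcal I$. So $w_i$ has no crest, by Lemma \ref{L-crest}. If $|w_i(t_1)|\le|w_i(t_2)|$ for some $t_1<t_2$, then $|w_i|$ would attain its maximum over $I\cap[t_1,\infty[$ at an interior point. That point would be a crest, so the induction is complete.

Lemma \ref{L-crest} now applies to $w_{j_0}$, which has a crest. This is a contradiction.
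\end{proof}

\begin{proof}[Proof of Theorem \ref{T-main2}]
By Lemmas \ref{L-ball} and \ref{L-limit}, solutions of type $k$ on expanding balls converge to a solution to \eqref{e-main} with negative energy. Its components are nontrivial because it lies in $\cS$. Lemma \ref{L-nodes} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-crit}]
We repeat the proof of Lemma \ref{L-ball} for the functional
\[
\widehat J(u):=\frac14|\nabla u|_2^4-\int_{\rn}F(u)\,dx.
\]
Since $N(p-2)/2<4$, it is coercive on $\cD$, and it is negative on $\gamma(\Sigma)$ for large $L$. The growth exponent $p$ replaces $2_\#$ and is still Sobolev-subcritical. In the equations and in the flow, the Laplacian acquires the factor $|\nabla u|_2^2$. On $B_R$ this factor is bounded away from zero, so \eqref{e-zero} and the passages to the limit are unaffected. The index bound is not needed.

We obtain radial Dirichlet solutions $u^n\in\cS$ of type $k$ to
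\[
-T_n\Delta u_j^n+\nu_j^nu_j^n=\partial_jF(u^n)\quad\text{in }B_{R_n},\qquad T_n:=|\nabla u^n|_2^2,
\]
with $R_n\to\infty$ and $\widehat J(u^n)\le b<0$. In particular $T_n\to T\in\,]0,\infty[$. The functions $v^n:=T_n^{-1/(p-2)}u^n$ solve the equations in \eqref{e-main} on $B_{R_n}$ with bounded multipliers. They converge weakly, and locally in $\cC^1$, to some $v$. We have $v\not\equiv0$ because $\int F(u^n)\,dx\ge-b$.

Suppose that $v_i\not\equiv0$ and $v_j\equiv0$. Then
\[
\partial_jF(v^n)/v_j^n\ge\beta_{ij}|v_i^n|^{p/2}|v_j^n|^{p/2-2}\to\infty
\]
uniformly on some interval, against Sturm's comparison theorem. So all components of $v$ are nontrivial. By Lemma \ref{L-nodes}, $v$ is of type $k$ and its multipliers are positive.

By (F0) and \eqref{e-Strauss}, we now have $\Delta|v^n|^2\ge c|v^n|^2$ outside a fixed ball. Hence $v^n$ decays exponentially, uniformly in $n$, and $|v_j|_2=ta_j$ for all $j$, where $t=T^{-1/(p-2)}$. If $p>2_\#$, then $s^{2/(p-2)}v(s\,\cdot)$ belongs to $\cS$ for a suitable $s>0$ and solves \eqref{e-main}.
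\end{proof}

\appendix
\section{Two auxiliary computations}\label{App}

Let $\mathsf E:=u\cdot\nabla$ and $\mathsf E_j:=u_j\partial_j$. We define the distributions
\[
P:=(\mathsf E^2-2\mathsf E)F,\qquad P_j:=(\mathsf E_j^2-2\mathsf E_j)F.
\]
For smooth $F$ they equal $D^2F[u,u]-\nabla F\cdot u$ and $u_j^2\partial_j^2F-u_j\partial_jF$. Condition (F1) says that $t^{-2}(\mathsf EF)(tu)$ is nondecreasing in $t\in\,]0,1]$. Taking difference quotients, we see that $P\ge0$ in $\{|u|<\delta\}$.

\begin{Lem}\label{L-approx}
Let $F\in\cC^1(\R^M)$ satisfy $F(0)=0$ and $|\nabla F(u)|\le C(|u|+|u|^{q-1})$ for some $q>2$. There exist real analytic functions $F_\eps$, each bounded together with its derivatives, with the following properties.
\begin{itemize}
\item[(i)] $F_\eps\to F$ locally in $\cC^1$, $F_\eps\le F_++\eps$, and $|\nabla F_\eps(u)|\le C(1+|u|^{q-1})$ uniformly in $\eps$.
\item[(ii)] $F_\eps$ is even, or even in each variable, if $F$ is.
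\item[(iii)] Let $\mathsf D$ be one of $\mathsf E,\mathsf E_1,\dots,\mathsf E_M$. If $(\mathsf D^2-2\mathsf D)F\ge g$ in an open set and $g$ is continuous, then $(\mathsf D^2-2\mathsf D)F_\eps\ge g-o(1)$ locally uniformly in that set.
\end{itemize}
\end{Lem}
\begin{proof}
Let $f:=\chi(\eps|u|)F(u)$, where $0\le\chi\le1$ is a cut-off function equal to $1$ near $0$. Let $\zeta_s$ be a standard radial mollifier of width $s$. For $s=s(\eps)$ small, $f*\zeta_s$ satisfies (i) and (ii), with $\eps/2$ in place of $\eps$ in the upper bound. Write $\mathsf D=\Omega u\cdot\nabla$ with $\Omega$ diagonal. Then
\[
\mathsf D(f*\zeta_s)=(\mathsf Df)*\zeta_s+f*\bigl(\operatorname{div}(\zeta\,\Omega y)\bigr)_s.
\]
Apply this identity twice. It shows that $(\mathsf D^2-2\mathsf D)(f*\zeta_s)$ differs from $((\mathsf D^2-2\mathsf D)f)*\zeta_s$ by convolutions of $f$ and $\mathsf Df$ with rescaled kernels of mean zero. These tend to zero uniformly as $s\to0$, because $f$ and $\mathsf Df$ are uniformly continuous. This gives (iii). A further convolution with a narrow Gaussian makes the function analytic and changes it arbitrarily little in $\cC^2(\R^M)$.
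\end{proof}

\begin{Lem}
Let $F$ be smooth, let $(\lambda,u)$ be a radial solution of the differential equations on $B_R$, and let $Q$ be the associated form. For $\eta\in\cC_c^\infty(]0,R[)$ we have
\begin{equation}\label{e-Q1}
\begin{split}
Q(\eta u)&=\int\eta'^2|u|^2-\eta^2P(u)\,dx,\\
Q(\eta u_je_j)&=\int\eta'^2u_j^2-\eta^2P_j(u)\,dx,
\end{split}
\end{equation}
and
\begin{equation}\label{e-Q2}
\begin{split}
Q\Bigl(\eta u'-\frac{\eta'}2u\Bigr)\le\int&-\eta'^2\Bigl(|u'|^2+\frac14P(u)\Bigr)+\frac14\eta''^2|u|^2+\eta'^2(|u|^2)''\\
&+\frac{\eta'}2\Bigl(\Delta\eta+\frac{N-1}{r^2}\eta\Bigr)(|u|^2)'\,dx.
\end{split}
\end{equation}
\end{Lem}
\begin{proof}
Let $L:=-\Delta+\operatorname{diag}(\lambda)-D^2F(u)$. For every smooth $w$ we have
\[
Q(\eta w)=\int\eta'^2|w|^2+\eta^2w\cdot Lw\,dx.
\]
The choices $w=u$ and $w=u_je_j$ give \eqref{e-Q1}. Differentiating the equations gives $Lu'=-(N-1)u'/r^2$, so $Q(\eta u')\le\int\eta'^2|u'|^2dx$. Since $2u\cdot u''=(|u|^2)''-2|u'|^2$, for every radial $\alpha$ we have
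\[
2\alpha u\cdot L(\eta u')=4\alpha\eta'|u'|^2-2\alpha\eta'(|u|^2)''-\alpha\Bigl(\Delta\eta+\frac{N-1}{r^2}\eta\Bigr)(|u|^2)'.
\]
Expanding $Q(\eta u'+\alpha u)$ with $\alpha=-\eta'/2$ gives \eqref{e-Q2}.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BL} A.~Bahri, P.-L.~Lions, \emph{Solutions of superlinear elliptic equations and their Morse indices}, Comm. Pure Appl. Math. 45 (1992).
\bibitem{BJ} T.~Bartsch, L.~Jeanjean, \emph{Normalized solutions for nonlinear Schr\"odinger systems}, Proc. Roy. Soc. Edinburgh Sect. A 148 (2018).
\bibitem{BS} T.~Bartsch, N.~Soave, \emph{Multiple normalized solutions for a competing system of Schr\"odinger equations}, Calc. Var. Partial Differential Equations 58 (2019).
\bibitem{CC} X.~Cabr\'e, A.~Capella, \emph{On the stability of radial solutions of semilinear elliptic equations in all of $\R^n$}, C. R. Math. Acad. Sci. Paris 338 (2004).
\bibitem{CL} T.~Cazenave, P.-L.~Lions, \emph{Orbital stability of standing waves for some nonlinear Schr\"odinger equations}, Comm. Math. Phys. 85 (1982).
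\bibitem{CJS} X.~Chang, L.~Jeanjean, N.~Soave, \emph{Normalized solutions of $L^2$-supercritical NLS equations on compact metric graphs}, Ann. Inst. H. Poincar\'e C 41 (2024).
\bibitem{CMT} M.~Conti, L.~Merizzi, S.~Terracini, \emph{Radial solutions of superlinear equations on $\rn$. Part I: A global variational approach}, Arch. Ration. Mech. Anal. 153 (2000).
\bibitem{GK} F.~R.~Gantmacher, M.~G.~Krein, \emph{Oscillation matrices and kernels and small vibrations of mechanical systems}, AMS Chelsea, 2002.
\bibitem{GJ} T.~Gou, L.~Jeanjean, \emph{Existence and orbital stability of standing waves for nonlinear Schr\"odinger systems}, Nonlinear Anal. 144 (2016).
\bibitem{GJ2} T.~Gou, L.~Jeanjean, \emph{Multiple positive normalized solutions for nonlinear Schr\"odinger systems}, Nonlinearity 31 (2018).
\bibitem{GHSZ} Q.~Guo, Q.~He, W.~Shuai, X.~Zhong, \emph{Multiple positive solutions with prescribed masses for a coupled Schr\"odinger system: mass mixed and Sobolev critical coupled case}, arXiv:2604.24438.
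\bibitem{GLS} Q.~Guo, W.~Li, S.~Song, \emph{Segregated normalized solutions for a nonlinear Schr\"odinger system with two mass constraints}, arXiv:2611.21061.
\bibitem{HT} J.~Hirata, K.~Tanaka, \emph{Nonlinear scalar field equations with $L^2$ constraint: mountain pass and symmetric mountain pass approaches}, Adv. Nonlinear Stud. 19 (2019).
\bibitem{Ikoma} N.~Ikoma, \emph{Compactness of minimizing sequences in nonlinear Schr\"odinger systems under multiconstraint conditions}, Adv. Nonlinear Stud. 14 (2014).
\bibitem{JL} L.~Jeanjean, S.-S.~Lu, \emph{Nonradial normalized solutions for nonlinear scalar field equations}, Nonlinearity 32 (2019).
\bibitem{LW} H.~Li, Z.-Q.~Wang, \emph{Multiple nodal solutions having shared componentwise nodal numbers for coupled Schr\"odinger equations}, J. Funct. Anal. 280 (2021).
\bibitem{Lions} P.-L.~Lions, \emph{Solutions of Hartree--Fock equations for Coulomb systems}, Comm. Math. Phys. 109 (1987).
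\bibitem{Loj} S.~{\L}ojasiewicz, \emph{Sur les trajectoires du gradient d'une fonction analytique}, Seminari di Geometria 1982--1983, Univ. Bologna, 1984.
\bibitem{PP} I.~Panageas, G.~Piliouras, \emph{Gradient descent only converges to minimizers: non-isolated critical points and invariant regions}, Proc. ITCS 2017.
\bibitem{Schino} J.~Schino, \emph{Normalized ground states to a cooperative system of Schr\"odinger equations with generic $L^2$-subcritical or $L^2$-critical nonlinearity}, Adv. Differential Equations 27 (2022).
\bibitem{Schwarz} B.~Schwarz, \emph{Totally positive differential systems}, Pacific J. Math. 32 (1970).
\bibitem{Shibata} M.~Shibata, \emph{A new rearrangement inequality and its application for $L^2$-constraint minimizing problems}, Math. Z. 287 (2017).
\bibitem{Shub} M.~Shub, \emph{Global stability of dynamical systems}, Springer, 1987.
\bibitem{Strauss} W.~A.~Strauss, \emph{Existence of solitary waves in higher dimensions}, Comm. Math. Phys. 55 (1977).
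\bibitem{Wolk} J.~H.~Wolkowisky, \emph{Existence of solutions of the Hartree equations for $N$ electrons. An application of the Schauder--Tychonoff theorem}, Indiana Univ. Math. J. 22 (1972).
\end{thebibliography}

\end{document}
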